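\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\bQ}{\mathbf Q}

\title{Markov properties for the vertical edge profile\\ of labelled trees with arbitrary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The vertical edge profile of a labelled Galton--Watson tree records, at each positive level, the number of edges of each kind that cross this level. Metz-Donnadieu proved that it is a Markov chain when the label increments lie in $\{-1,0,1\}$. We settle the question for all integer increments. After dividing the labels by their greatest common divisor, the profile is Markov if and only if no increment exceeds $1$ or no increment is negative. In every other model it is not Markov of any finite order.

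We also identify the missing information. In every model, the profile together with one matrix, computed from the edges below the current level, is a time-homogeneous Markov chain with an explicit kernel. For increments between $-L$ and $R$, the dependence between past and future has rank at most $\binom{L+R-1}{L}$, and this bound is attained. Under an ellipticity condition on the observed profile, the dependence decays exponentially.
\end{abstract}

\section{Introduction}
\subsection{Presentation of the main results}

Let $\xi$ be an offspring distribution with mean at most $1$ and $\xi(0)>0$. For each $d\ge1$, let $\eta^{(d)}$ be a probability measure on $\Z^d$. We label a Galton--Watson tree $T$ with offspring distribution $\xi$ as follows. The root has label $0$ and, independently at each vertex with $d$ children, the vector of label increments to the children has law $\eta^{(d)}$. Write $\Pi_0$ for the law of the labelled tree and $\cS$ for the set of increments that occur with positive probability. Dividing the labels if necessary, we always assume that $\gcd\cS=1$. The set $\cS$ may be infinite, and no moment condition is imposed on the increments.

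Let $N(i,j)$ be the number of edges from a parent labelled $i$ to a child labelled $j$. Call a pair $(a,b)\in\Z^2$ \emph{crossing} if exactly one of $a,b$ is negative. The \emph{vertical edge profile} is the process
\[
X_m=\big(N(m+a,m+b)\big)_{(a,b)\text{ crossing}},\qquad m\ge1 .
\]
It lists the edges that cross height $m-\frac12$, in both directions.

For $\cS\subset\{-1,0,1\}$, Metz-Donnadieu \cite[Theorem 4.2]{MD} proved that $(X_m)$ is a time-homogeneous Markov chain, and found the conditional law of the excursions of $T$ above a level. Dan and Metz-Donnadieu \cite{DM} then computed the kernel and the initial law of all these chains, under the same restriction on $\cS$. This work follows results of Chapuy and Marckert \cite{CM} on binary trees, and is a discrete counterpart of Le Gall's Markov property for the local times of Brownian motion indexed by the Brownian tree \cite{LG}.

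It is natural to ask whether the restriction on $\cS$ can be removed. The difficulty is that pieces of tree above and below a level can be glued into a cycle that is not attached to the root. When upward edges can land at several labels, the probability of avoiding such cycles depends on both sides. We determine exactly when this destroys the Markov property, and what replaces it.

\begin{itemize}
\item \textbf{Classification.} The profile is a Markov chain if and only if $\cS\subset(-\infty,1]$ or $\cS\subset[0,\infty)$. Otherwise it is not Markov of any finite order, even with time-dependent transitions (\emph{Theorem~\ref{thm:class}}). The answer depends on the model only through $\cS$.
\item \textbf{Markov property for all increments.} Given the edges below a level, the excursions above it are independent excursions, conditioned on their downward crossings and biased by a determinant. The past enters through a matrix $\Theta_m$, and $(X_m,\Theta_m)$ is a time-homogeneous Markov chain with an explicit kernel (\emph{Theorem~\ref{thm:markov}}). This contains \cite[Theorem 4.2]{MD}. There is also a version for trees of fixed size (\emph{Proposition~\ref{prop:cond}}).
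\item \textbf{Rank of the memory.} If $\min\cS=-L<0<R=\max\cS$, the joint law of past and future, given any window of the profile, has rank at most $\binom{L+R-1}{L}$. The bound is attained in every model with branching and i.i.d.\ increments (\emph{Theorem~\ref{thm:rank}}).
\item \textbf{Loss of memory.} On windows of length $k$ satisfying an ellipticity condition, the Markov property holds up to a factor $\exp(O(e^{-ck}))$ (\emph{Theorem~\ref{thm:decay}}).
\end{itemize}

The negative half of the classification is the main step. A Markov property of finite order would force a polynomial identity between counts of arborescences. That identity would make a certain return probability of a random walk rational, which we rule out with the Wiener--Hopf factorization.

\subsection{Links with tree enumeration and local times}

Our starting point is the determinantal formula for the law of $N$. It is a form of the Lagrange--Good formula, and is known from Chaumont and Liu \cite[Theorem 1.2]{CL}; see also Bernardi and Morales \cite{BM}. The condition $\max\cS=1$ already appears in the product formulas of Bousquet-M\'elou and Chapuy \cite{BC} for embedded trees.

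The closest analogue of our classification is a theorem of Eisenbaum and Kaspi \cite{EK}, which characterizes the real Markov processes whose local times are Markov in space. Continuity of paths is necessary there. For a random walk with bounded jumps, Hong and Wang \cite{HW} obtain a multitype branching structure by classifying its excursions.

In Section~\ref{sec:memory} we borrow transfer matrices and the contraction of exit distributions from the theory of random walks in random environments \cite{Key,BG}. We also use an idea familiar from hypergeometric groups \cite{BH}: two companion matrices differ by a matrix of rank one.

\section{Preliminaries}
\subsection{General notation}

The \emph{pattern} of a vertex is the vector $\pi=(\pi(s))_{s\in\Z}$, where $\pi(s)$ is its number of children with increment $s$. Let $\mu$ be the law of a pattern, and $\mu^{*V}$ its $V$-th convolution power. Note that $\mu(0)=\xi(0)>0$.

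An \emph{array} is a finitely supported real function $n$ on $\Z^2$. Its row $i$ is $n_i=(n(i,i+s))_{s\in\Z}$, its column $j$ is $n(\cdot,j)$, and the entries $n(j,j)$ are its \emph{loops}. For an array of nonnegative integers, set
\[
v_j=\one_{j=0}+\sum_{i\ne j}n(i,j),\qquad V_j=v_j+n(j,j).
\]
The label $j$ is \emph{visited} if $V_j>0$. We only consider integer arrays in which unvisited labels have zero rows.

An \emph{arborescence} on a set $U$, rooted at $o\in U$, is a choice of a parent $p(j)\in U$ for each $j\in U\setminus\{o\}$ that creates no cycle. Its weight is $\prod_j n(p(j),j)$. Let $Z(n)$ be the total weight of the arborescences on the visited labels rooted at $0$. By the matrix-tree theorem,
\[
Z(n)=\det\Delta,\qquad \Delta(j,i)=V_j\one_{i=j}-n(i,j)\quad(i,j\text{ visited}).
\]
Neither side depends on the loops. Principal minors of $\Delta$ are nonnegative. If one vanishes, some nonempty set of visited labels contains neither $0$ nor the endpoint of an edge coming from outside, so $n$ is not the array of a tree. The \emph{backward chain} of $n$ jumps from $j$ to $i\neq j$ with probability $n(i,j)/v_j$.

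\begin{lemma}\label{lem:conn}
Let $\cS_0\subset\Z$ be finite, with greatest common divisor $1$ and with $\min\cS_0=-L<0<R=\max\cS_0$. In an interval of at least $L+R$ integers, any point can be joined to any other by a path with steps in $\cS_0$ that stays in the interval.
\end{lemma}
\begin{proof}
Write the displacement as a sum of elements of $\cS_0$. As long as steps of both signs remain, one of them can be taken without leaving the interval. The remaining steps then form a monotone path to the target.
\end{proof}

\subsection{The excursions above a level}

Fix $m\ge1$, and let $\cF_m$ be generated by the $N(i,j)$ with $\min(i,j)<m$. The variables $X_1,\dots,X_m$ are $\cF_m$-measurable. For a value $x$ of $X_m$, put
\[
u_b(x)=\sum_{a<0}x(a,b)\quad(b\ge0),\qquad d_a(x)=\sum_{b\ge0}x(b,a)\quad(a<0).
\]
As in \cite{MD}, cut every edge that crosses $m-\frac12$, leaving a copy of the child as a leaf on the parent's side, and subtract $m$ from all labels. This produces a root component, $u_b(X_m)$ \emph{excursions above $m$} rooted at each $b\ge0$, and $d_a(X_m)$ \emph{excursions below $m$} rooted at each $a<0$. Let $\tau^m$ be the list of the excursions above $m$, those with equal root labels being placed in uniformly random order.

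Let $\Pi_b^+$ be the law of a tree started from label $b\geq 0$ in which vertices with negative labels do not reproduce. Take independent trees, $u_b(x)$ of them with law $\Pi_b^+$ for each $b$. We denote by $\bQ_x$ their joint law, restricted to the event that they contain in total $x(b,a)$ edges from $b$ to $a$ for all $b\ge0>a$. The total mass of $\bQ_x$ is denoted by $f(x)$.

For such a list $\tau$, let $A_\tau(b,a)$ be the number of leaves labelled $a<0$ in the trees rooted at $b$. For a matrix $\theta=(\theta(b,a))_{b\ge0>a}$, define
\begin{equation}\label{eq:W}
W(\theta,\tau)=\det\Big(\one_{b=b'}-\frac1{u_b}\sum_{a<0}\theta(b,a)A_\tau(b',a)\Big)_{b,b'},
\qquad h(x,\theta)=\int W(\theta,\tau)\,\bQ_x(d\tau),
\end{equation}
where $b,b'$ range over the labels with $u_b,u_{b'}>0$. An empty determinant equals $1$.

Finally, let $\Delta_m$ be the restriction of $\Delta$ to the visited labels smaller than $m$. The following matrix is $\cF_m$-measurable:
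\begin{equation}\label{eq:Theta}
\Theta_m(b,a)=\sum_{i<m}N(i,m+b)\,\Delta_m^{-1}(i,m+a)\quad\text{if }d_a(X_m)>0,
\end{equation}
with $\Theta_m(b,a)=0$ otherwise. If $\cS\subset[-L,R]$, it has at most $R$ nonzero rows and $L$ nonzero columns.

\section{The joint law of the profile and the excursions}
\subsection{A gluing lemma}

The next lemma is a form of the known enumeration of multitype trees \cite{BM,CL}. We include a proof because we apply it to pieces other than single vertices.

\begin{lemma}\label{lem:glue}
Consider a root piece and a finite set $U$ of other pieces. Each piece of $U$ has a type, and every piece carries finitely many typed slots. Suppose that for each type $j$ there are $V_j\geq1$ pieces and $V_j$ slots. Let $c(i,j)$ be the number of slots of type $j$ carried by pieces of $U$ of type $i$. If the pieces of $U$ are plugged into the slots by a uniform type-preserving bijection, the result is a tree with probability $\det(\one_{i=j}-c(i,j)/V_j)_{j,i}$.
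\end{lemma}
\begin{proof}
For $u,u'\in U$, let $G(u,u')$ be the indicator that $u$ is plugged into $u'$. Then $\det(I-G)$ is $1$ if there is no cycle and $0$ otherwise. Expand it as $\sum_{B\subset U}(-1)^{|B|}\det G_B$. Write $c(u',j)$ for the number of slots of type $j$ on $u'$, and $b_j$ for the number of pieces of type $j$ in $B$. Since distinct pieces carry distinct slots,
\[
\mathbb E\det G_B=\frac{\det\big(c(u',\mathrm{type}(u))\big)_{u,u'\in B}}{\prod_jV_j(V_j-1)\cdots(V_j-b_j+1)} .
\]
If two pieces of $B$ have the same type, two rows are equal and this vanishes. Summing over the other sets $B$ with a given set of types gives, by linearity in the columns, the corresponding principal minor of $(c(i,j)/V_j)$.
\end{proof}

\subsection{Determinantal formulas}

\begin{proposition}\label{prop:law}
With products taken over visited labels,
\begin{equation}\label{eq:law}
\Pi_0(N=n)=Z(n)\prod_j\frac{\mu^{*V_j}(n_j)}{V_j}.
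\end{equation}
Next let $n$ be prescribed only on the pairs with $\min(i,j)<m$. Suppose that $\Delta_m$ is invertible, and let $x,\theta$ be the resulting values of $X_m,\Theta_m$. Then
\begin{equation}\label{eq:joint}
\Pi_0\big(N=n\text{ on these pairs},\ \tau^m=\tau\big)=c_m(n)\,W(\theta,\tau)\,\bQ_x(\tau),
\end{equation}
where $c_m(n)=\det\Delta_m\prod_{j<m}\mu^{*V_j}(n_j)/V_j$.
\end{proposition}
\begin{proof}
For \eqref{eq:law}, the pieces are the vertices, typed by their labels, with one slot for each child. The root piece is an extra vertex with one slot of type $0$. Number the pieces of each type uniformly at random. A tree has $\prod_jV_j!$ numberings, which is also the number of type-preserving bijections. The probability of a given numbered family of pieces is therefore the product of their probabilities, multiplied by the determinant of Lemma~\ref{lem:glue}. That determinant is $\det\Delta/\prod_jV_j$. Summing over the families with rows $n_j$ gives \eqref{eq:law}.

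For \eqref{eq:joint}, the pieces are the vertices with labels below $m$ and the excursions above $m$. An excursion is typed by its root label, and its slots are its negative leaves. The same argument applies. The determinant, multiplied by $\prod_{j<m}V_j$, is now
\[
\det\begin{pmatrix}\Delta_m&-\big(A_\tau(b',j-m)\big)_{j,b'}\\[2pt]-\big(n(i,m+b)/u_b\big)_{b,i}&I\end{pmatrix}
=\det\Delta_m\cdot W(\theta,\tau),
\]
by the Schur complement formula.
\end{proof}

Call $(x,x')$ \emph{compatible} if $x'(a-1,b-1)=x(a,b)$ whenever both pairs are crossing. Consecutive values $(X_j,X_{j+1})=(x,x')$ are compatible, and they determine $v_j=v:=u_0(x)+d_{-1}(x')$. If there are $k$ loops at $j$, then row $j$ is the vector
\[
\pi_k(s)=x(0,s)\ \ (s<0),\qquad \pi_k(0)=k,\qquad \pi_k(s)=x'(-1,s-1)\ \ (s>0).
\]
Summing the factor of label $j$ in \eqref{eq:law} over the loops therefore gives
\begin{equation}\label{eq:omega}
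\omega(x,x')=\sum_{k\ge0}\frac{\mu^{*(v+k)}(\pi_k)}{v+k}\quad\text{if }v>0,\qquad \omega(x,x')=\one_{\pi_0=0}\quad\text{if }v=0.
\end{equation}

\section{A Markov property for arbitrary increments}
\subsection{Unconditioned trees}

Let $(x,x')$ be compatible and let $\theta$ be a matrix. Set $\delta=v-\sum_{a<0}\theta(0,a)x(0,a)$ if $v>0$, and $\delta=1$ if $v=0$. When $\delta>0$, define
\begin{equation}\label{eq:update}
\theta'(b,a)=\theta(b+1,a+1)+\frac{\theta(0,a+1)}{\delta}\Big(x'(-1,b)+\sum_{a'<0}\theta(b+1,a')\,x(0,a')\Big)
\end{equation}
if $d_a(x')>0$, and $\theta'(b,a)=0$ otherwise. For $a=-1$ we use the conventions $\theta(0,0)=1$ and $\theta(b+1,0)=0$.

\begin{theorem}[Markov property]\label{thm:markov}
The following statements hold under $\Pi_0$, for every $m\geq1$.
\begin{enumerate}
\item Given $\cF_m$, the list $\tau^m$ has law $W(\Theta_m,\tau)\,\bQ_{X_m}(d\tau)/h(X_m,\Theta_m)$.
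\item Given $X_m$, the root component and the unordered excursions below $m$, the same formula holds with $\Theta_m$ replaced by $\hat\Theta_m$. Here $d_a(X_m)\hat\Theta_m(b,a)$ is the number of leaves labelled $b\ge0$ in the excursions below $m$ rooted at $a$.
\item The process $(X_m,\Theta_m)_{m\ge1}$ is a time-homogeneous Markov chain. From $(x,\theta)$ it jumps to $(x',\theta')$, where $x'$ is compatible with $x$ and $\delta>0$, with probability
\begin{equation}\label{eq:kernel}
\delta\,\omega(x,x')\,\frac{h(x',\theta')}{h(x,\theta)} .
\end{equation}
\item If $\cS\subset(-\infty,1]$ or $\cS\subset[0,\infty)$, both conditional laws equal $\bQ_{X_m}/f(X_m)$, and $(X_m)_{m\geq1}$ is itself a time-homogeneous Markov chain.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement follows from \eqref{eq:joint}. For the second, repeat the proof of \eqref{eq:joint}, with the root component as root piece and the excursions on both sides as the other pieces. No excursion has a slot for another excursion on its own side. Both diagonal blocks are therefore identity matrices, and the determinant is $W(\hat\Theta_m,\tau)$.

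We turn to the third statement. By \eqref{eq:joint}, an atom $n$ of $\cF_m$ has probability $c_m(n)h(x,\theta)$. An atom of $\cF_{m+1}$ inside it is specified by a compatible $x'$ and the number $k$ of loops at $m$.

Suppose first that $v>0$. Let $c$ be the column vector $(n(m,i))_{i<m}$, let $r$ be the row vector $(n(i,m))_{i<m}$, and put $\Gamma=\Delta_m^{-1}$. Then
\[
\Delta_{m+1}=\begin{pmatrix}\Delta_m&-c\\-r&v\end{pmatrix},\qquad v-r\Gamma c=\delta,\qquad\det\Delta_{m+1}=\delta\det\Delta_m .
\]
If $\delta=0$, the atom has probability zero. Otherwise $\delta>0$ and
\[
\Delta_{m+1}^{-1}=\begin{pmatrix}\Gamma&0\\0&0\end{pmatrix}+\frac1\delta\begin{pmatrix}\Gamma c\\1\end{pmatrix}\begin{pmatrix}r\Gamma&1\end{pmatrix}.
\]
Substituting this in \eqref{eq:Theta} gives $\Theta_{m+1}=\theta'$. Only the recorded columns of $\Theta_m$ are needed, since an edge from a label $\geq m$ to a label $i<m$ makes $d_{i-m}(x)$ positive. Moreover $c_{m+1}/c_m=\delta\mu^{*(v+k)}(\pi_k)/(v+k)$. Summing over $k$ proves \eqref{eq:kernel}, as a conditional probability given $\cF_m$.

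If $v=0$, the label $m$ must be unvisited. Then $c_{m+1}=c_m$, the matrix is merely shifted, and \eqref{eq:update} and \eqref{eq:kernel} hold again.

For the last statement, if $\cS\subset[0,\infty)$ then $A_\tau=0$ and $W=1$. If $\cS\subset(-\infty,1]$, all the excursions above $m$ are rooted at $0$, so $A_\tau(0,a)=d_a(x)$ for $\bQ_x$-almost every $\tau$. In both cases $W$ does not depend on $\tau$. It remains to note that $X_{m+1}$ is a function of $(X_m,\tau^m)$, and that this function does not depend on $m$.
\end{proof}

\begin{remark}
If $\cS\subset(-\infty,1]$ and $u_0(x)>0$, write $W$ and $W'$ for the constant values of the determinant at $(x,\theta)$ and $(x',\theta')$. Formula \eqref{eq:update} gives $\delta W'=u_0(x)W$, so the kernel is $u_0(x)\,\omega(x,x')f(x')/f(x)$. For $\cS\subset\{-1,0,1\}$ this is \cite[Theorem 2.3]{DM}, summed over the loops.
\end{remark}

\subsection{Trees of fixed size}

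Let $\Pi_0^{(V)}$ be the law of $T$ conditioned to have $V$ vertices, when this event has positive probability. Let $M_m=\sum_{j<m}V_j$. Define $h_q$ like $h$, with the integral restricted to the lists having exactly $q$ vertices with nonnegative labels.

\begin{proposition}\label{prop:cond}
Under $\Pi_0^{(V)}$, the process $(X_m,\Theta_m,M_m)_{m\geq1}$ is a time-homogeneous Markov chain. If $\cS\subset(-\infty,1]$ or $\cS\subset[0,\infty)$, so is $(X_m,M_m)_{m\geq1}$.
\end{proposition}
\begin{proof}
By \eqref{eq:joint}, an atom $n$ of $\cF_m$ has probability proportional to $c_m(n)h_{V-M_m}(x,\theta)$. The preceding proof applies with this function in place of $h$. For $v>0$, the chain jumps from $(x,\theta,M)$ to $(x',\theta',M+v+k)$ with probability
\[
\delta\,\frac{\mu^{*(v+k)}(\pi_k)}{v+k}\,\frac{h_{V-M-v-k}(x',\theta')}{h_{V-M}(x,\theta)}.
\]
For $v=0$, only $k=0$ occurs and the middle factor is replaced by $\one_{\pi_0=0}$. In the two special cases, the law of $\tau^m$ given $\cF_m$ is $\bQ_{X_m}$ conditioned on having $V-M_m$ vertices with nonnegative labels, which does not involve $\Theta_m$.
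\end{proof}

\section{The models with a Markovian profile}\label{sec:class}

We say that $(X_m)$ has \emph{finite order} if there are $k,m_0\ge1$ such that, for all $m\ge m_0$, the past $(X_j)_{j<m}$ and the future $(X_j)_{j\ge m+k}$ are independent given the window $(X_m,\dots,X_{m+k-1})$.

\begin{theorem}[Classification]\label{thm:class}
Under $\Pi_0$, the following are equivalent:
\begin{enumerate}
\item $(X_m)_{m\ge1}$ is a time-homogeneous Markov chain;
\item $(X_m)_{m\ge1}$ has finite order;
\item $\cS\subset(-\infty,1]$ or $\cS\subset[0,\infty)$.
\end{enumerate}
\end{theorem}

Applying this to the reflected tree as well shows that the hypothesis of \cite{MD} is the right one for a two-sided statement.

\begin{corollary}
If $\cS$ has elements of both signs, the profiles on the positive and negative half-lines are both Markov if and only if $\cS\subset\{-1,0,1\}$.
\end{corollary}

In view of Theorem~\ref{thm:markov}, we only need to show that the second statement of Theorem~\ref{thm:class} fails when $\cS$ contains a negative element and an element larger than $1$. Choose a finite set $\cP$ of nonzero patterns charged by $\mu$. Let $\cS_0$ be the set of nonzero increments that they use. We may arrange that
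\[
\gcd\cS_0=1,\qquad -L:=\min\cS_0<0,\qquad R:=\max\cS_0\ge2 .
\]
There are two cases.
\begin{itemize}
\item[(a)] $\xi$ charges an integer larger than $1$. We then include in $\cP$ a pattern with at least two children.
\item[(b)] $\xi$ is supported by $\{0,1\}$, so that $T$ is a path.
\end{itemize}

\subsection{A polynomial identity}\label{sec:identity}

Any path with steps in $\cS_0$ can be made into a tree of positive probability: give each vertex but the last a pattern of $\cP$ containing its step, and let all the other children be leaves. For large $l$, go from $0$ to the class of $l$ modulo $R$ by a fixed path, and then to $l$ by steps $R$. The resulting tree is the \emph{stem} at $l$. It has a leaf labelled $l$, and its vertices with children have labels at most $l-R$.

Let $\cN_{l,r}$ be the following real vector space of arrays.
\begin{itemize}
\item In case (a), the rows indexed by $[l,r]$ belong to the span of $\cP$, and the other rows vanish.
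\item In case (b), the arrays are the flows from $l$ to $r$. They are supported by the pairs in $[l,r]^2$ with increment in $\cS_0$, and $\sum_j(n(i,j)-n(j,i))=\varphi(\one_{i=l}-\one_{i=r})$ for some real \emph{flux} $\varphi$.
\end{itemize}
An array of $\cN_{l,r}$ is \emph{full} if its entries are nonnegative integers and it is positive on all pairs in $[l,r]^2$ with increment in $\cS_0$. It is \emph{realizable} if, in addition, adding the array of the stem at $l$ gives an array of positive probability. Let $Z_{l,r}(n)$ be the total weight of the arborescences on $[l,r]$ rooted at $l$. It is a homogeneous polynomial of degree $r-l$.

\begin{lemma}\label{lem:neck}
Let $n\in\cN_{l,r}$ be full, and let $(x_j)_{j\geq1}$ be the profile of $n$ plus the stem at $l$. Then
\[
\Pi_0(X=x)=F_l(x_1,\dots,x_{l+1})\;Z_{l,r}(n)\prod_{j>r:\,v_j>0}v_j\;\prod_{j>l}\omega(x_j,x_{j+1}),
\]
for a function $F_l$ that depends only on $l$ and the model.
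\end{lemma}
\begin{proof}
The profile determines the array, except for the loops and the entries indexed by $(-\infty,0]^2$. No edge goes from a label below $l$ to a label above $l$. In an arborescence, the parents of the labels above $l$ thus form an arborescence rooted at $l$. Whatever this arborescence is, the other parents must create no cycle once the labels above $l$ are identified with $l$.

So $Z$ is a product of two factors. The first is $Z_{l,r}(n)\prod_{j>r:\,v_j>0}v_j$, because labels above $r$ have zero rows. The second involves only the edges with an endpoint at most $l$. Now sum \eqref{eq:law} over the undetermined entries and use \eqref{eq:omega}.
\end{proof}

Fix a window $m,\dots,m+k-1$ and put $H=[m-R,m+k+L]$. From now on $l$ is large, and $H$ lies in $[l,r]$ at a large distance from both ends. If $n$ and $n'$ have the same rows on $H$, their profiles agree on the window. Let $n|n'$ be the array that has the rows of $n$ up to $H$ and the rows of $n'$ from $H$ on. With the stem of $n$ added, its profile has the past of $n$ and the future of $n'$.

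\begin{lemma}\label{lem:dense}
Fix finitely many intervals, each equal to $[l,r]$ or $[l-1,r+1]$. Consider the affine space of tuples of arrays, one in each of the corresponding spaces $\cN$, that have the same rows on $H$ and, in case \textup{(b)}, flux $1$. A polynomial that vanishes at all tuples of realizable arrays vanishes on this space.
\end{lemma}
\begin{proof}
In case (a), write each array as $n_i=\sum_{\pi\in\cP}I(i,\pi)\pi$, with the same coefficients for $i\in H$. Consider the conditions
\begin{equation}\label{eq:cone}
I(j,\pi)>0,\qquad \sum_in(i,j)>\sum_\pi I(j,\pi),
\end{equation}
for all $\pi$ and all $j$ in the relevant interval. They define an open cone of coefficients. Its integer points give realizable arrays by \eqref{eq:law}. Indeed, each row $j$ is a sum of at most $V_j$ patterns of $\cP$, we have $\mu(0)>0$, and $Z>0$ by Lemma~\ref{lem:conn}. A polynomial that vanishes at the integer points of a nonempty open cone is zero, so it suffices to show that the cone is nonempty.

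Grow a tree from a root labelled $l$, using patterns of $\cP$ at labels in $[l,r]$ only. By Lemma~\ref{lem:conn}, a leaf with label in $[l,r]$ can be extended to the middle of the interval and made to branch there. This creates as many such leaves as we wish. Each of them can then be extended to any label of $[l-1,r+1]$. We thus obtain a tree with at least two leaves at every label of $[l-1,r+1]$. Its coefficients satisfy the second inequality in \eqref{eq:cone} on that whole interval, since the difference of the two sides is the number of leaves labelled $j$ minus $\one_{j=l}$. Adding a small positive number to every coefficient gives a point of the cone.

In case (b), every full flow of flux $1$ is realizable, again by \eqref{eq:law}. The affine space is defined over $\mathbb Q$. It contains an integer point: take a path from $l$ to $r$, prolonged near both ends for the larger interval. Its direction contains an integer vector that is positive on all the allowed pairs: take a sum of cycles covering these pairs in $[l,r]$, with more cycles near both ends for the larger interval. The realizable tuples therefore contain translates of arbitrarily large boxes of the lattice of integer points, which proves the claim.
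\end{proof}

\begin{lemma}\label{lem:identity}
Suppose that past and future are independent given the window. Let $n\in\cN_{l,r}$ and $n'\in\cN_{l-1,r+1}$ have the same rows on $H$ and, in case \textup{(b)}, the same nonzero flux. Then
\begin{equation}\label{eq:identity}
Z_{l,r}(n)\,Z_{l-1,r+1}(n')=Z_{l,r+1}(n|n')\,Z_{l-1,r}(n'|n).
\end{equation}
\end{lemma}
\begin{proof}
Assume first that $n$ and $n'$ are realizable. By conditional independence, exchanging the futures of their profiles does not change the product of the two probabilities. Apply Lemma~\ref{lem:neck} to the four profiles. All factors other than the four polynomials appear on both sides, and they are positive. This gives \eqref{eq:identity}. Lemma~\ref{lem:dense} extends it to real arrays. In case (b), we pass from flux $1$ to any nonzero flux by homogeneity.
\end{proof}

\subsection{An irrational return probability}

For a positive integer $y$ and $s\in\cS_0$, set
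\[
w_s=y^{s+L}\sum_{\pi\in\cP}\pi(s),\qquad p_s=w_s\Big/\sum_{s'\in\cS_0}w_{s'} .
\]
The integer $w_{-L}$ does not depend on $y$, and $p_R\to1$ as $y\to\infty$. Fix $y$ such that
\begin{equation}\label{eq:y}
\sum_ssw_s>0,\qquad p_R>1-1/w_{-L}.
\end{equation}
Consider the random walk that jumps by $-s$ with probability $p_s$. It has negative drift. Let $\zeta<1$ be the probability that, started from $0$, it returns to $0$ without first taking a positive value.

\begin{lemma}\label{lem:irr}
The number $\zeta$ is irrational.
\end{lemma}
\begin{proof}
Let $\chi_+$ and $\chi_-$ be the generating functions of the first weak ascending and the first strict descending ladder heights. The Wiener--Hopf factorization \cite[Section XVIII.3]{F} states that
\[
1-\sum_sp_sz^{-s}=(1-\chi_+(z))(1-\chi_-(z)).
\]
Here $\chi_+$ is a polynomial with constant term $\zeta$, and $\chi_-$ is a polynomial in $1/z$ of degree at most $R$, with no constant term. Let $\gamma$ be the probability that the strict descending ladder height is $-R$. Comparing the coefficients of $z^{-R}$ gives $p_R=(1-\zeta)\gamma$, so $\gamma\ge p_R$.

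If $\gamma=1$, then $\chi_-(z)=z^{-R}$, and the left side vanishes at $e^{2\pi i/R}$. This forces $\cS_0\subset R\Z$, which is excluded. By \eqref{eq:y}, we get
\[
w_{-L}-1<w_{-L}\gamma<w_{-L}.
\]
The monic polynomial $z^R(1-\chi_-(z))$ has constant term $-\gamma$. It divides $z^R\sum_sw_s(z^{-s}-1)$, which has integer coefficients and leading coefficient $w_{-L}$. By Kronecker's classical lemma, the leading coefficient of an integer polynomial, multiplied by any subfamily of its roots, is an algebraic integer. So $w_{-L}\gamma$ is an algebraic integer but not an integer. Hence $\gamma$ is irrational, and so is $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose that $(X_m)$ has finite order. We shall show that $\zeta$ is rational.

\emph{Step 1: the test arrays.} For large $r-l$ we define $n^{l,r}\in\cN_{l,r}$. In case (a), its row $i\in[l,r]$ is $y^{-i}\sum_{\pi\in\cP}\pi$.

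In case (b), fix a path from $0$ to $\varphi=\sum_ssw_s$ that has $w_s$ steps $s$ for each $s$. Say that it stays in $[-K,K]$. Add up its translates starting at the points of $[l+K,r-K]$. Away from the ends, each pair with increment $s$ gets weight $w_s$. There remain $\varphi$ unit sources near $l$ and $\varphi$ unit sinks near $r$. Add paths from $l$ to the sources and from the sinks to $r$, and add cycles near both ends to make the array full. Choose these additions once and for all, relative to the end concerned. The result is a flow of flux $\varphi$.

In both cases, $n^{l,r}|n^{l',r'}=n^{l,r'}$ when $H$ is far from all four ends. Let $P_t$, with $t=r-l$, be the backward chain of the restriction of $n^{l,r}$ to $[l,r]^2$, translated to $[0,t]$ and killed on hitting $0$. It depends only on $t$, and its transition probabilities are rational. There are $K_0\ge L+R$ and $\varepsilon>0$, independent of $t$, with two properties:
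\begin{itemize}
\item from $j\in(K_0,t-K_0]$, the chain jumps to $j-s$ with probability $p_s$;
\item each jump from $j\in[1,t]$ to $j-s\in[0,t]$, with $s\in\cS_0$, has probability at least $\varepsilon$.
\end{itemize}

Put $Y_t=\det(I-P_t)$, a determinant indexed by $[1,t]$. By the matrix-tree theorem, $Y_t$ is $Z_{l,r}(n^{l,r})$ divided by the product of the off-diagonal sums of the columns $j\in(l,r]$ of the restricted array. In particular $Y_t>0$. Apply \eqref{eq:identity} to $n^{l,r}$ and $n^{l-1,r+1}$, with $l$ large and the window in the middle. The column sums cancel, and we find
\[
Y_tY_{t+2}=Y_{t+1}^2\qquad\text{for all large }t.
\]
So $(Y_t)$ is eventually geometric, and $\lim Y_t^{1/t}$ is rational.

\emph{Step 2: the limit is $1-\zeta$.} Order the states by listing $K_0+1,\dots,t-K_0$ first. Gaussian elimination gives $Y_t=\prod_j(1-r_j)$, where $r_j$ is the probability of returning to $j$ through states that precede $j$ in this order. For $j\in(K_0,t-K_0]$, the number $r_j$ is the probability that the random walk returns to $0$ through $(K_0-j,-1]$. It does not depend on $t$, and it increases to $\zeta$ as $j\to\infty$.

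For each of the $2K_0$ other states, $1-r_j$ is at least the probability of hitting $0$ before returning to $j$. We bound this from below, uniformly in $t$. If $j\le K_0$, follow a simple path to $0$ inside $[0,K_0]$, which exists by Lemma~\ref{lem:conn}. If $j>t-K_0$, follow a simple path to $t-K_0$ inside $[t-K_0,t]$. Because of its negative drift, the walk then has probability bounded away from zero of reaching $[1,K_0]$ without exceeding $t-K_0$. Finish as in the first case.

Thus $Y_t^{1/t}\to1-\zeta$, and $\zeta$ is rational. This contradicts Lemma~\ref{lem:irr}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:class} concerns the unconditioned law. We do not prove a converse to the second part of Proposition~\ref{prop:cond}.
\end{remark}

\section{The memory of the profile}\label{sec:memory}

In this section $\cS$ is finite, with $\min\cS=-L<0<R=\max\cS$. We put $\cS_0=\cS\setminus\{0\}$.

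\subsection{The rank of the dependence}

Fix $m,k\geq1$ and a value $\mathbf x$ of $(X_m,\dots,X_{m+k-1})$. The \emph{rank at $\mathbf x$} is the rank of the matrix
\[
\Pi_0\big((X_j)_{j<m}=\mathbf p,\ (X_m,\dots,X_{m+k-1})=\mathbf x,\ (X_j)_{j\ge m+k}=\mathbf f\big),
\]
indexed by $\mathbf p$ and $\mathbf f$. Rank one means conditional independence. More generally, the rank is a lower bound for the number of values of any hidden variable that makes past and future independent given this window.

\begin{theorem}[Exact rank]\label{thm:rank}
The rank is always at most $\rho=\binom{L+R-1}{L}$. Suppose that $\xi$ charges an integer larger than $1$ and that the support of $\mu$ spans $\R^{\cS}$. Then for every $k$, the rank equals $\rho$ for some $m$ and $\mathbf x$.
\end{theorem}

The spanning condition holds when the increments are i.i.d., since the children of a vertex can then all have the same prescribed increment.

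Put $D=L+R-1$. For a positive vector $w=(w_s)_{s\in\cS_0}$ with $w_{-L}=1$, let
\[
q_w(z)=\frac{z^R}{z-1}\sum_sw_s(z^{-s}-1).
\]
This is a monic polynomial of degree $D$, with $q_w(0)=-w_R$. Its coefficients are negative in degrees below $R$ and positive in degrees $R,\dots,D$. Let $C(w)$ be its companion matrix, which shifts $D$ consecutive terms of a solution of the associated linear recurrence. It is invertible.

\begin{lemma}\label{lem:span}
For large $t$, the operators $\Lambda^L\big(C(w^t)\cdots C(w^1)\big)$, as $w^1,\dots,w^t$ vary, span $\mathrm{End}(\Lambda^L\R^D)$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
For the upper bound, use Theorem~\ref{thm:markov} at the last level of the window, where the profile equals some $x$. We may assume that $u_{b_0}(x)>0$ for some $b_0$. In \eqref{eq:W}, add all the other columns to column $b_0$. Since $\sum_bA_\tau(b,a)=d_a(x)$, that column no longer depends on $\tau$. Hence $W(\theta,\tau)$ is a linear combination of the minors of $(A_\tau(b,a))_{b\ne b_0,\,a}$, including the empty one, with coefficients independent of $\tau$. There are at most $\sum_i\binom{R-1}i\binom Li=\rho$ such minors. All the conditional laws of the future therefore lie in one space of dimension at most $\rho$.

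For the lower bound, we may assume that $R\ge2$. We use case (a) of Section~\ref{sec:identity}, with a set $\cP$ that spans $\R^\cS$. The space $\cN_{l,r}$ then contains every array with rows in $[l,r]$ and increments in $\cS$. Take realizable $n^1,\dots,n^\rho\in\cN_{l,r}$ with the same rows on $H$. By Lemma~\ref{lem:neck}, the submatrix indexed by their pasts and futures is
\begin{equation}\label{eq:minor}
\big(Z_{l,r}(n^p|n^{p'})\big)_{p,p'\le\rho},
\end{equation}
up to positive factors on rows and columns. By Lemma~\ref{lem:dense}, it suffices to make \eqref{eq:minor} invertible for some \emph{real} arrays.

Take $t$ as in Lemma~\ref{lem:span}. Choose intervals $J_-$ below $H$ and $J_+$ above $H$, each with $t$ elements, far from $H$ and from the ends. Give weight $1$ to all pairs with first coordinate in $[l,r]$ and increment in $\cS_0$, except in the columns $j\in J_\pm$. There we let $w^{(j)}_s=n(j-s,j)$ be arbitrary positive numbers with $w^{(j)}_{-L}=1$.

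The number $Z_{l,r}(n)$ is the determinant of the linear system
\[
\sum_{i\in[l,r]}n(i,j)\big(\phi(j)-\phi(i)\big)=0\quad(l<j\le r),\qquad \phi(l)=0 .
\]
Pass to the unknowns $g_i=\phi(i+1)-\phi(i)$, which is a unimodular change of variables. Write $\mathbf g_j=(g_{j-R},\dots,g_{j+L-2})$. For $j$ between $j_1=l+L+R$ and $j_2=r-L-R$, equation $j$ reads $\mathbf g_{j+1}=C(w^{(j)})\mathbf g_j$, and the coefficient of its last unknown is $-1$.

The equations with $j<j_1$ leave $L$ free parameters, on which $\mathbf g_{j_1}$ depends linearly. The equations with $j>j_2$ give $L$ linear conditions on $\mathbf g_{j_2+1}$, once the later unknowns are eliminated. Both eliminations have full rank, because $Z_{l,r}(n)>0$. Consequently
\[
Z_{l,r}(n)=\det\big(B_+\,C(w^{(j_2)})\cdots C(w^{(j_1)})\,B_-\big),
\]
where $B_+$ is $L\times D$, $B_-$ is $D\times L$, both have rank $L$, and neither depends on the columns in $J_\pm$.

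By the Cauchy--Binet formula, this is the pairing of a vector of $\Lambda^L\R^D$, which depends on the columns in $J_-$, with a linear form, which depends on the columns in $J_+$. By Lemma~\ref{lem:span}, these vectors span $\Lambda^L\R^D$ and these forms span its dual. Both spaces have dimension $\rho$. Choosing a basis on each side makes \eqref{eq:minor} invertible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
Choose $w,w'$ such that $w_R\ne w'_R$ and $q_w,q_{w'}$ have no common root. This is possible because no complex number is a root of all the $q_{w'}$. Indeed, $0$ is never a root, $q_{w'}(1)=-\sum_s sw'_s$ is not identically zero, and any other common root would satisfy $z^s=1$ for all $s\in\cS_0$, contradicting $\gcd\cS_0=1$.

Put $C=C(w)$. Only the last rows of $C$ and $C(w')$ differ, so $C(w')=C(I+u\lambda)$, where $u=C^{-1}e_D$ and $\lambda$ is the row of coefficients of $q_w-q_{w'}$. The vector $u$ is cyclic for $C$. The form $\lambda$ is cyclic too, since it does not vanish on any eigenvector $(1,z,\dots,z^{D-1})$ of $C$. For $i\in\Z$ set
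\[
u_i=C^{-i}u,\qquad\lambda_i=\lambda C^i,\qquad c_i=\lambda C^iu .
\]
Then $\lambda_iu_j=c_{i-j}$, and taking determinants gives $c_0=w'_R/w_R-1\ne0$.

Let $U_t$ be the span in the statement. Its dimension is nondecreasing, so for large $t$ we have $U_{t+1}=\Lambda^LC(w'')\,U_t$ for every $w''$. Fix such a $t$. Let $G$ be the closed subgroup of matrices $g\in GL_D(\R)$ with $(\Lambda^Lg)U_t=U_t$, and let $\mathfrak g$ be its Lie algebra. The group $G$ contains $C^{-i-1}C(w'')C^i$ for all $i\ge0$. Letting $w''$ move from $w$ towards $w'$ shows that $u_i\lambda_i\in\mathfrak g$ for $i\ge0$. This extends to all $i\in\Z$, by the Cayley--Hamilton theorem for conjugation by $C$.

The matrix $e=u_i\lambda_i/c_0$ is idempotent. If $B\in\mathfrak g$, then $eB(I-e)=\frac12([e,[e,B]]+[e,B])$ also lies in $\mathfrak g$. For $B=u_j\lambda_k$, this matrix is
\[
\frac{c_{i-j}}{c_0}\Big(u_i\lambda_k-\frac{c_{k-i}}{c_0}u_i\lambda_i\Big).
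\]
So the set $\{i:u_i\lambda_k\in\mathfrak g\}$ contains $k$ and is stable under addition of elements of $\Sigma=\{i:c_i\ne0\}$.

By cyclicity, the sequence $(c_i)$ has minimal polynomial $q_w$. It cannot vanish at $D$ consecutive integers. Hence $\Sigma$ has elements of both signs, and the semigroup it generates is a group $d\Z$. If $d\ge2$, then $c_i=\beta^ic_i$ for all $i$, with $\beta=e^{2\pi\sqrt{-1}/d}$. So $q_w(\beta z)$ is proportional to $q_w(z)$, which is impossible since no coefficient of $q_w$ vanishes.

Thus $\mathfrak g$ contains all the $u_i\lambda_k$, and $\mathfrak g=\mathfrak{gl}_D(\R)$. The representation $\Lambda^L\R^D$ of $SL_D(\R)$ is absolutely irreducible. By Burnside's theorem, $U_t$ is stable under left multiplication by all endomorphisms. As it contains an invertible one, it is the whole space.
\end{proof}

\subsection{Exponential loss of memory}

Fix $\varepsilon\in(0,1)$. Call a label $j\geq1$ \emph{regular} if $N(j-s,j)\ge\varepsilon v_j>0$ for all $s\in\cS_0$. This property is determined by $(X_j,X_{j+1})$.

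\begin{theorem}\label{thm:decay}
Let $K=L+R$, $k\ge K$, $m\geq1$ and $\alpha=\varepsilon^{-K}(1-\varepsilon^{2K})^{\lfloor k/K\rfloor-1}$. On the event that $m,\dots,m+k-1$ are regular, every event $B$ determined by $(X_j)_{j>m+k}$ satisfies
\[
e^{-2L\alpha}\,\Pi_0(B\mid X_m,\dots,X_{m+k})\le\Pi_0(B\mid\cF_{m+k})\le e^{2L\alpha}\,\Pi_0(B\mid X_m,\dots,X_{m+k}).
\]
\end{theorem}
\begin{proof}
Fix $X_m,\dots,X_{m+k}$, and let $J=[m,m+k-1]$. Given $\cF_{m+k}$, the probability of a future $\mathbf f$ is proportional to $Z(n)\prod_{j\ge m+k}\omega(x_j,x_{j+1})$. Let $\Delta^+$ be the block of $\Delta$ indexed by the labels at least $m$. It depends only on the window and on $\mathbf f$. We may discard the futures for which it is singular.

Let $E_{\mathbf f}(j,i)$ be the probability that the backward chain, started at $j\ge m$, first enters $(-\infty,m)$ at $i$. By the Schur complement formula, $Z(n)=\det\Delta^+\cdot Z^-$, where $Z^-$ counts arborescences on the visited labels below $m$ with weights
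\[
n(i,j)+\sum_{j'=m}^{m+L-1}n(j',j)E_{\mathbf f}(j',i).
\]
At most $L$ columns depend on $\mathbf f$. We claim that $E_{\mathbf f}(j',i)\le e^\alpha E_{\mathbf f'}(j',i)$ for all $j'\in J$, all $i<m$ and any two futures. Granting this, changing $\mathbf f$ changes $Z^-$ by a factor at most $e^{L\alpha}$. The conditional law of the future is then within a factor $e^{L\alpha}$ of a law that depends only on the window. The same is true of its average over the past, and the theorem follows.

To prove the claim, let $e_i(j)$ be the probability that the chain from $j\in J$ leaves $J$ by jumping to $i<m$. Put $e=\sum_ie_i$ and $\psi_i=e_i/e$. These functions depend only on the window. Decomposing at the last entrance into $J$ from above, and using $\sum_iE_{\mathbf f}(j',i)=1$, gives
\[
E_{\mathbf f}(j',i)=e_i(j')+(1-e(j'))\,\bar\psi_i ,
\]
where $\bar\psi_i$ is a convex combination of the values of $\psi_i$ on the last $R$ labels of $J$. It suffices to show that the ratio of any two of these values is at most $1+\alpha$. We may assume that some edge goes from $i$ to a label at least $m$, since otherwise $\psi_i=0$.

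The function $\psi_i$ is harmonic on $J$ for the chain conditioned to leave $J$ downwards. Let $J_t=[m+tK,m+(t+1)K-1]$ for $0\le t<\lfloor k/K\rfloor$, and let $O_t$ be the oscillation of $\psi_i$ on $J\cap[m+tK,\infty)$. The chain cannot jump over a block. The extreme values of $\psi_i$ on this set are therefore attained in $J_t$.

By Lemma~\ref{lem:conn} and regularity, any two points of a block are joined inside it by a simple path of probability at least $\varepsilon^K$. This has two consequences. First, $\psi_i\ge e_i\ge\varepsilon^K$ on $J_0$, so $\psi_i\geq\varepsilon^K$ on $J$. Second, the values of $e$ on a block are within a factor $\varepsilon^{-K}$ of each other, so these paths have probability at least $\varepsilon^{2K}$ for the conditioned chain.

Fix $j_*\in J_{t+1}$. From $j\in J_{t+1}$, run the conditioned chain until it reaches $j_*$ along such a path or first departs from the path. It stops in $J\cap[m+tK,\infty)$, and it stops at $j_*$ with probability at least $\varepsilon^{2K}$. Hence $O_{t+1}\le(1-\varepsilon^{2K})O_t$. Since $O_0\le1$, the oscillation on the last $R$ labels is at most $(1-\varepsilon^{2K})^{\lfloor k/K\rfloor-1}$. Dividing by the lower bound $\varepsilon^K$ proves the claim.
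\end{proof}

\end{document}
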